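\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\hid}{\mathcal{Z}}

\title{Equality in the algebraic stability theorem for multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

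\begin{document}

\maketitle

\begin{abstract}
Bjerkevik proved that the bottleneck distance between rectangle decomposable $n$-parameter persistence modules is at most $2n-1$ times their interleaving distance, and that the factor $n-1$ suffices for free modules when $n\geq 2$. We determine all dimensions in which these bounds are attained by finitely presented modules at finite positive distance. For rectangles they are attained only for $n\leq 2$, and for free modules only for $n=2$ and $n=4$. In every other dimension we lower the constant by $1/\kappa$, where $\kappa$ is the largest number of grid values that the modules use in one parameter. Over the integer lattice, we show in these dimensions that a $1$-interleaving induces a $(2n-2)$-matching for rectangles and an $(n-2)$-matching for free modules. The results for rectangles also hold for hooks. Whether the constants can be lowered uniformly in $\kappa$ remains open.
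\end{abstract}

\tableofcontents

\newpage

\section*{Introduction}

The barcode of a one-parameter persistence module is a useful summary of data because it is stable \cite{CEH2007}. The algebraic form of this fact is the isometry theorem: the interleaving distance $d_I$ between two modules equals the bottleneck distance $d_B$ between their barcodes \cite{Chazal2009, Lesnick2015, BauerLesnick2015}. An approximate isomorphism of modules can therefore always be replaced, at no cost, by a matching of their summands.

Modules with several parameters need not decompose into intervals \cite{Carlsson2009}. Certain classes that do decompose nevertheless have a central place in the theory, since they serve to resolve all other modules. Resolutions by free modules give the multigraded Betti numbers, and resolutions by hook modules give the rank exact decomposition. The stability theorems for both invariants rest on a comparison of $d_B$ with $d_I$ within the resolving class \cite{OudotScoccola2024, BOOS2024}.

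The basic comparison is due to Bjerkevik \cite{Bjerkevik2021}. For $n$-parameter modules, he proved that
\begin{equation*}
d_B\leq (2n-1)\,d_I \quad\text{for sums of rectangles,}\qquad d_B\leq (n-1)\,d_I \quad\text{for free modules with $n\geq 2$.}
\end{equation*}
The first bound was extended to sums of hooks in \cite{BOOS2024}. Bjerkevik also found a pair of modules with $d_B=3d_I$, which can be realised both by rectangles in $\R^2$ and by free modules over $\R^4$, and he asked whether his constants are optimal in general.

In this paper we show that this example has no analogue in any other dimension. Whenever the constant is different from $1$ and $3$, the inequality is strict for all finitely presented modules at finite positive distance, by an explicit amount. To our knowledge, this is the first improvement of these upper bounds. It settles the question of when they are attained, but it falls short of a full answer to Bjerkevik's question: our gain tends to $0$ as the grids of the modules grow, so we do not decide whether the constants can be approached in the limit.

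\vspace{6pt}
\noindent
{\bf Content and results.}
We treat three classes of modules together: finite direct sums of free modules, of rectangles, and of hooks. A summand is described by its corner coordinates, and we write $m$ for their number. Thus $m=n$ for free modules, $m=2n$ for rectangles and hooks, and the bounds above all read $d_B\leq(m-1)d_I$.

We begin with modules over $\Z^n$. A $1$-interleaving between them is recorded by a square matrix, and each entry of this matrix has a \emph{drop} in $\N^m$, which measures how far the target of the entry lies below its highest permitted position. The entries whose drop lies on a given coordinate axis form the differential of a filtered complex. The main technical step (Key Lemma~\ref{klem:normal-form}) is to split these $m$ complexes simultaneously, by a single change of basis.

We then test Hall's condition. If it fails at distance $m-2$, then the matrix supports a closed walk in which each step raises all coordinates by $1$, except for one that it lowers by $m-1$. After our change of basis, we may assume that consecutive steps lower different coordinates. If $m\neq4$, three consecutive steps cannot lower three different coordinates. Hence the walk lowers only two coordinates, and for $m\geq3$ it cannot close up. This proves that for $m=3$ and for $m\geq5$, every $1$-interleaving over $\Z^n$ induces an $(m-2)$-matching (Theorem~\ref{thm:lattice}). The value $m-2$ is best possible for $m=3$ and $m=5$.

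To pass to real parameters, we restrict the modules to a lattice placed in the gaps of their minimal grid. If each coordinate set of the minimal grid of $M\oplus N$ has at most $\kappa$ elements, we obtain
\begin{equation*}
d_B(M,N)\leq\Bigl(m-1-\frac1\kappa\Bigr)\,d_I(M,N)\qquad\text{for $m=3$ and $m\geq5$}
\end{equation*}
(Corollary~\ref{cor:bound}). This holds over every field, and the number of summands plays no role. It follows that equality $d_B=(m-1)d_I$ occurs at a finite positive distance if and only if $m\in\{2,4\}$ (Corollary~\ref{cor:equality}).

The last section works through two interleavings. The first shows that the change of basis cannot be omitted, and the second shows how Bjerkevik's example escapes the argument when $m=4$.

\vspace{6pt}
\noindent
{\bf Related work and outlook.}
Algebraic stability for interval decomposable modules in several parameters was first studied by Botnan and Lesnick \cite{BotnanLesnick2018}. The closest work to ours is \cite{Bjerkevik2021}. From it we take the strategy of verifying Hall's condition by showing that a certain matrix is triangular when the summands are ordered by the sum of their coordinates. Our contribution is the analysis of the borderline case, in which that matrix is only block triangular. The description of interleavings by mutually inverse matrices with prescribed zeros also underlies the hardness results of \cite{BBK2020}. The normal form that we use on each axis is the usual one for filtered complexes \cite{Barannikov1994, Zomorodian2005}.

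Two recent papers compare the distances in other ways. Ali, Needham, Stefanou and Zhou bound the Hausdorff distance between barcodes, which ignores multiplicities \cite{ANSZ2026}. Ali and Needham show that, on rectangle decomposable modules, the length metric induced by $d_I$ is exactly $d_B$ \cite{AliNeedham2026}.

The supremum of $d_B/d_I$ remains unknown for $m=3$ and $m\geq5$. By our results, a sequence of examples approaching $m-1$ would need minimal grids of unbounded size. The first open case is that of free three-parameter modules, for which we do not know whether $d_B=d_I$.

\newpage

\section{Free, rectangle decomposable and hook decomposable modules}
\label{sec:modules}

In this section we fix notation for persistence modules and introduce the three classes of modules that we study. We describe the morphisms between their summands, and then recall the bottleneck distance and the known stability bounds.

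\subsection{Basic definitions}

We work over an arbitrary field $\Bbbk$. Let $P$ be $\Z^n$ or $\R^n$ with the product order. We write $e_k$ for the standard basis vectors and $\one=(1,\dots,1)$, in any dimension, and $\N=\{0,1,2,\dots\}$. A persistence module over $P$ is a functor from $P$ to finite-dimensional $\Bbbk$-vector spaces.

\begin{defn}[interleaving]
Let $\delta\geq0$, with $\delta$ an integer if $P=\Z^n$. The shift of a module $M$ is given by $M[\delta]_x=M_{x+\delta\one}$. A $\delta$-interleaving between $M$ and $N$ is a pair of morphisms
\begin{equation*}
\varphi:M\to N[\delta],\qquad \psi:N\to M[\delta]
\end{equation*}
such that $\psi[\delta]\circ\varphi:M\to M[2\delta]$ and $\varphi[\delta]\circ\psi:N\to N[2\delta]$ are given by the structure maps. For $P=\R^n$, the interleaving distance $d_I(M,N)$ is the infimum of all $\delta$ for which such a pair exists.
\end{defn}

We will use that this infimum is attained.

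\begin{thm}[Theorem 6.1 in \cite{Lesnick2015}]
\label{thm:closure}
If $M$ and $N$ are finitely presented modules over $\R^n$ and $d_I(M,N)=\delta<\infty$, then $M$ and $N$ are $\delta$-interleaved.
\end{thm}

Let $a\in P$ and let $U\subseteq P$ be an upset not containing $a$. These determine a module $I$ which is $\Bbbk$ on
\begin{equation*}
\supp I=\{x\in P\mid x\geq a\}\setminus U
\end{equation*}
and $0$ elsewhere, with identity structure maps inside the support. It is generated by one element, of grade $a$.

\begin{defn}[the three classes]
\label{defn:classes}
We consider the following modules $I$ of this form. Each has a \emph{corner vector} $p(I)$ with $m$ coordinates, and a \emph{width} $w(I)$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Free modules of rank one.} Here $U=\varnothing$. We set $m=n$, $p(I)=a$ and $w(I)=\infty$.
\item \emph{Rectangles.} Here $U=\{x\mid x_i\geq b_i\text{ for some }i\}$, where $a_i<b_i\leq\infty$ for all $i$. We set $m=2n$, $p(I)=(a,b)$ and $w(I)=\min_i(b_i-a_i)$.
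\item \emph{Hooks.} Here $U=\{x\mid x\geq b\}$, where either $b\in P$ with $a\leq b$ and $a\neq b$, or $b=(\infty,\dots,\infty)$. We set $m=2n$, $p(I)=(a,b)$ and $w(I)=\max_i(b_i-a_i)$.
\end{enumerate}
If $P=\Z^n$, all finite coordinates are integers. We write $a(I)$, $b(I)$ and $U(I)$ when the module needs to be specified. A module $M$ belongs to one of the three classes if it is a finite direct sum of modules of the corresponding type. The multiset of summands is its barcode $\bc(M)$.
\end{defn}

Whenever several modules appear together, they belong to one fixed class, and $m$ refers to that class. All these modules are finitely presented, and their barcodes are well defined by the Krull--Schmidt theorem.

\begin{rem}
The shift $I[\delta]$ is of the same type as $I$, with corner vector $p(I)-\delta\one$. The module $I$ is $\delta$-interleaved with $0$ if and only if $w(I)\leq2\delta$.
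\end{rem}

\subsection{Morphisms between summands}

A morphism $I\to J$ is determined by the image of the generator of $I$. We call this element of $J_{a(I)}\subseteq\Bbbk$ the \emph{scalar} of the morphism.

\begin{lem}
\label{lem:morphisms}
Let $I,J,K$ be modules of the same type in Definition~\ref{defn:classes}.
\begin{enumerate}[label=(\roman*)]
\item There is a non-zero morphism $I\to J$ if and only if $p(J)\leq p(I)$ and $a(I)\notin U(J)$. In that case every scalar occurs.
\item If $I\to J$ and $J\to K$ have scalars $\lambda$ and $\lambda'$, and $a(I)\in\supp K$, then their composite has scalar $\lambda'\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The generator of $I$ can be sent to a non-zero element precisely when $a(I)\in\supp J$ and every $x\in U(I)$ with $x\geq a(I)$ lies in $U(J)$. The first condition says that $a(J)\leq a(I)$ and $a(I)\notin U(J)$. Assume that it holds. The second condition is then empty for free modules, and for hooks it says that $b(J)\leq b(I)$. For rectangles it suffices to test it on the points obtained from $a(I)$ by replacing one coordinate $a_i(I)$ with a finite $b_i(I)$, and this again gives $b(J)\leq b(I)$. This proves (i).

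Part (ii) is clear if either morphism is zero. Otherwise $a(J)\leq a(I)$, and both points lie in $\supp J\cap\supp K$. By naturality, the second morphism is multiplication by $\lambda'$ at $a(I)$.
\end{proof}

\subsection{Matchings and the bottleneck distance}

A partial matching between two barcodes is a bijection between a sub-multiset of each. For modules over $\R^n$, the bottleneck distance $d_B(M,N)$ is the infimum of all $c$ for which there is a partial matching between $\bc(M)$ and $\bc(N)$ such that matched summands are $c$-interleaved and unmatched summands are $c$-interleaved with $0$. Taking direct sums of these interleavings shows that $d_I\leq d_B$.

\begin{defn}[$c$-matching]
A $c$-matching between $M$ and $N$ is a partial matching between their barcodes such that $\|p(I)-p(J)\|_\infty\leq c$ for every matched pair $I,J$, and $w(I)\leq2c$ for every unmatched summand $I$. Here $\infty-\infty=0$.
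\end{defn}

\begin{rem}
\label{rem:matching}
Suppose that $\|p(I)-p(J)\|_\infty\leq c$. Take morphisms $I\to J[c]$ and $J\to I[c]$ with scalar $1$ if a non-zero morphism exists, and with scalar $0$ otherwise. If $a(I)\in\supp I[2c]$, then both scalars are $1$ by Lemma~\ref{lem:morphisms}(i), and otherwise every morphism $I\to I[2c]$ is zero. The same holds for $J$, so these morphisms form a $c$-interleaving. Hence a $c$-matching between $M$ and $N$ gives $d_B(M,N)\leq c$.
\end{rem}

In our notation, the known bounds take the following form.

\begin{thm}[\cite{Bjerkevik2021} for free modules and rectangles, \cite{BOOS2024} for hooks]
\label{thm:known}
Let $M,N$ be modules over $\R^n$ in one of the three classes, with $m\geq2$. Then
\begin{equation*}
d_B(M,N)\leq(m-1)\,d_I(M,N).
\end{equation*}
\end{thm}

We use this theorem only to identify the cases of equality for $m=2$ and $m=4$.

\section{The matrix of an interleaving}
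\label{sec:matrix}

In this section we turn a $1$-interleaving over $\Z^n$ into a single matrix. We first set up a grading on such matrices. We then show that the matrix squares to the identity outside a controlled set of entries, and finally bring it into a normal form along all coordinate axes at once.

\subsection{Graded matrices}

\begin{defn}[graded set]
A graded set of dimension $m$ is a finite set $X=X^+\sqcup X^-$, divided into two \emph{sides}, together with a map $q:X\to\Z^m$. A \emph{cell} of $X$ consists of all elements with a given side and a given value of $q$.
\end{defn}

We identify a matrix $A\in\Bbbk^{X\times X}$ with an endomorphism of the vector space with basis $X$, so that $A_{hg}$ is the coefficient of $h$ in $Ag$.

\begin{defn}[shift and drop]
For $s\in\N$ and $g,h\in X$, let
\begin{equation*}
\mu_s(g,h)=q(g)+s\one-q(h).
\end{equation*}
A matrix $A$ has \emph{shift} $s$ if $A_{hg}\neq0$ implies that $\mu_s(g,h)\in\N^m$, and that $g,h$ lie on the same side for even $s$ and on opposite sides for odd $s$. We call $\mu_s(g,h)$ the \emph{drop} of the entry. For $\mu\in\N^m$, the \emph{component} $A^{(\mu)}$ is obtained by keeping the entries of drop $\mu$ and setting all others to $0$. We write $|\mu|=\mu_1+\dots+\mu_m$.
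\end{defn}

If $A$ and $B$ have shifts $s$ and $t$, then $AB$ has shift $s+t$. Since drops add under composition,
\begin{equation}
\label{eq:product}
(AB)^{(\mu)}=\sum_{\mu'+\mu''=\mu}A^{(\mu')}B^{(\mu'')}.
\end{equation}
Drops have non-negative coordinates. So if $\mu$ is a multiple of $e_k$, only multiples of $e_k$ appear on the right of \eqref{eq:product}.

\subsection{From interleavings to matrices}
\label{subsec:interleaving-matrix}

Let $M,N$ be modules over $\Z^n$ in one of the three classes, with $m\geq3$, and let $\varphi,\psi$ be a $1$-interleaving. Set $X^+=\bc(M)$ and $X^-=\bc(N)$, where repeated summands count as distinct elements. Choose an integer $\Lambda$ that exceeds every finite corner coordinate by at least $2m$, and let $q(g)$ be the corner vector $p(g)$ with each $\infty$ replaced by $\Lambda$. This makes $X$ a graded set. Note that $q(h)\leq q(g)$ if and only if $p(h)\leq p(g)$.

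For $g,h$ on opposite sides, let $D_{hg}$ be the scalar of the component $g\to h[1]$ of $\varphi$ or $\psi$. For $g,h$ on the same side, let $D_{hg}=0$. By Lemma~\ref{lem:morphisms}(i), the matrix $D$ has shift $1$.

For free modules we have $D^2=\id$. In the other two classes, a composite of non-zero morphisms can vanish, and the interleaving says nothing about the corresponding entry of $D^2$. We keep track of these entries as follows.

\begin{defn}[hidden pairs and wide summands]
The set of \emph{hidden} pairs is
\begin{equation*}
\hid=\{(g,h)\in X\times X\mid a(g)+2\one\in U(h)\}.
\end{equation*}
An element $g\in X$ is \emph{wide} if $w(g)\geq2m-3$.
\end{defn}

\begin{lem}
\label{lem:hidden}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If $(D^2-\id)_{hg}\neq0$, then $(g,h)\in\hid$.
\item Statement (i) remains true when $D$ is replaced by $A^{-1}DA$, where $A$ and $A^{-1}$ have shift $0$.
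\item Let $(g,h)\in\hid$ with $\mu_2(g,h)\in\N^m$. Then $\mu_2(g,h)$ has at least two non-zero coordinates. If $g$ and $h$ are wide, then $|\mu_2(g,h)|>2m$.
\item For all $k$ and all $\theta\in\N$, we have $(D^2)^{(\theta e_k)}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $(g,h)\notin\hid$. Both $D^2$ and $\id$ have shift $2$, so we may assume that $g,h$ lie on the same side and that $a(h)\leq a(g)+2\one$. Then $a(g)\in\supp h[2]$. By Lemma~\ref{lem:morphisms}(ii), the component $g\to h[2]$ of the composite of the interleaving morphisms has scalar $(D^2)_{hg}$. By the definition of an interleaving, this scalar is $1$ if $g=h$ and $0$ otherwise.

For (ii), note that $(A^{-1}DA)^2-\id=A^{-1}(D^2-\id)A$. If the entry of this matrix from $g'$ to $h'$ is non-zero, then there is a pair $(g,h)\in\hid$ with $q(g)\leq q(g')$ and $q(h')\leq q(h)$. Thus $a(g')\geq a(g)$ and $U(h)\subseteq U(h')$. As $U(h')$ is an upset, $(g',h')\in\hid$.

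For (iii), there is nothing to prove for free modules, since $\hid=\varnothing$. In the other two classes $m$ is even, so $m\geq4$. Write $q=(a,\tilde b)$. For any index $i$ with $a_i(g)+2\geq b_i(h)$, the value $b_i(h)$ is finite, and
\begin{equation}
\label{eq:hidden}
\begin{aligned}
\mu_2(g,h)_i&=a_i(g)+2-a_i(h)\;\geq\; b_i(h)-a_i(h),\\
\mu_2(g,h)_{n+i}&=\tilde b_i(g)+2-b_i(h)\;\geq\;\tilde b_i(g)-a_i(g).
\end{aligned}
\end{equation}
For rectangles, \eqref{eq:hidden} holds for some $i$, and for hooks it holds for every $i$. In both cases, one of the first $n$ coordinates of $\mu_2(g,h)$ is at least $w(h)$, and one of the last $n$ is at least $\min\{w(g),2m\}$. These two numbers are positive. If $g$ and $h$ are wide, their sum is at least $4m-6>2m$.

Finally, a pair with $\mu_2(g,h)=\theta e_k$ is not hidden by (iii). It also satisfies $g\neq h$, because $\mu_2(g,g)=2\one$. So (iv) follows from (i).
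\end{proof}

\subsection{A normal form along the coordinate axes}

By \eqref{eq:product}, Lemma~\ref{lem:hidden}(iv) says that certain sums of products of components of $D$ vanish. We now show that, in a suitable basis, each of these products vanishes on its own.

\begin{klem}
\label{klem:normal-form}
Let $X$ be a graded set of dimension $m\geq2$. Let $D$ be a matrix of shift $1$ such that $(D^2)^{(\theta e_k)}=0$ for all $k$ and all $\theta\in\N$. Then there is an invertible matrix $A$, with $A$ and $A^{-1}$ of shift $0$, such that $\tilde D=A^{-1}DA$ satisfies
\begin{equation}
\label{eq:normal-form}
\tilde D^{(\theta e_k)}\,\tilde D^{(\theta'e_k)}=0\qquad\text{for all $k=1,\dots,m$ and all $\theta,\theta'\in\N$.}
\end{equation}
\end{klem}

For a single axis, this is one-parameter persistence. The components along the axis add up to the differential of a filtered complex. In a basis that realises the barcode of this complex, no basis element is both the source and the target of a non-zero entry.

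The point of the lemma is that the $m$ axes do not interfere. The change of basis for the $k$-th axis can be chosen to add to each basis element only elements that lie strictly below it in the $k$-th coordinate. Any entry that it creates therefore has a positive drop in that coordinate, and is not seen by the other axes.

\begin{proof}[Proof of Key Lemma~\ref{klem:normal-form}]
We use two standard facts about finite-dimensional filtered vector spaces. Call a basis \emph{adapted} if each term of the filtration is spanned by the basis vectors that it contains, and call the first index at which a vector appears its \emph{level}.
\begin{enumerate}[label=(\alph*)]
\item Any two filtrations of one space have a common adapted basis.
\item Give a subspace $W\subseteq C$ and the quotient $C/W$ the induced filtrations. An adapted basis of $W$, together with level-preserving lifts of an adapted basis of $C/W$, is an adapted basis of $C$.
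\end{enumerate}

Fix $k$, and let $\Delta=\sum_{\theta}D^{(\theta e_k)}$. By \eqref{eq:product} and the hypothesis,
\begin{equation*}
\Delta^2=\sum_\theta(D^2)^{(\theta e_k)}=0.
\end{equation*}
Choose an index $l\neq k$. Define the \emph{degree} of $g\in X$ to be its side together with the coordinates $q_j(g)$ for $j\neq k$, and define its level to be $q_k(g)-q_l(g)$. Let $C^u$ be the span of the elements of degree $u$, filtered by level. Let $u^+$ be the degree obtained from $u$ by changing the side and adding $1$ to each coordinate. An entry of drop $\theta e_k$ leads from degree $u$ to degree $u^+$ and lowers the level by $\theta$. Hence $\Delta$ restricts to filtered maps $C^u\to C^{u^+}$.

Let $K^u\subseteq C^u$ be the kernel of $\Delta$, and let $L^{u^+}=\Delta(C^u)$, so that $L^u\subseteq K^u$ for every $u$. The space $L^{u^+}\cong C^u/K^u$ has two filtrations, one as a subspace of $C^{u^+}$ and one as a quotient of $C^u$. By (a), we can choose a basis adapted to both. By (b), the chosen basis of $L^u$ extends to an adapted basis of $K^u$. Adding level-preserving lifts of the chosen basis of $C^u/K^u$ then gives an adapted basis of $C^u$. By construction, $\Delta$ sends every new basis vector either to $0$ or to a new basis vector which it sends to $0$.

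Any two adapted bases of $C^u$ have the same number of vectors at each level. We can therefore choose a bijection from $X$ to the new basis that preserves degree and level. Let $B$ be the resulting automorphism. Both $B$ and $B^{-1}$ preserve degrees and filtrations, so they have shift $0$ and all their drops are multiples of $e_k$. In the matrix $B^{-1}\Delta B$, no element of $X$ indexes both a non-zero row and a non-zero column. Hence the product of any two of its components is zero.

By \eqref{eq:product}, the component $B^{(0)}$ is invertible, with inverse $(B^{-1})^{(0)}$. Set $A_k=B\,(B^{(0)})^{-1}$. The drops of $A_k$ and $A_k^{-1}$ are multiples of $e_k$, and their components of drop $0$ are the identity. Applying \eqref{eq:product} once more, we find for all $\theta\in\N$ that
\begin{align*}
(A_k^{-1}DA_k)^{(\theta e_k)}&=B^{(0)}\,(B^{-1}\Delta B)^{(\theta e_k)}\,(B^{(0)})^{-1},\\
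(A_k^{-1}DA_k)^{(\theta e_j)}&=D^{(\theta e_j)}\qquad\text{for $j\neq k$.}
\end{align*}
The first line shows that $A_k^{-1}DA_k$ satisfies \eqref{eq:normal-form} for the axis $k$. The second shows that its components along the other axes are those of $D$. In particular, $A_k^{-1}DA_k$ again satisfies the hypothesis of the lemma. We carry out this step for $k=1,\dots,m$ in turn. No step undoes an earlier one, so we can take $A=A_1\cdots A_m$.
\end{proof}

\section{Matchings for modules over \texorpdfstring{$\Z^n$}{the integer lattice}}
\label{sec:lattice}

In this section we prove our result for $1$-interleavings over the integer lattice. We first use the normal form to verify Hall's condition for the wide summands, and then assemble the matching.

\subsection{Hall's condition}

We keep the notation of Section~\ref{subsec:interleaving-matrix}. For a set $S\subseteq X^+$, its set of \emph{neighbours} is
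\begin{equation*}
\Gamma(S)=\{h\in X^-\mid \|q(h)-q(g)\|_\infty\leq m-2\text{ for some }g\in S\}.
\end{equation*}

\begin{prop}
\label{prop:hall}
Let $m=3$ or $m\geq5$. Then $|S|\leq|\Gamma(S)|$ for every set $S\subseteq X^+$ of wide elements.
\end{prop}

\begin{proof}
Elements of the same cell have the same width and the same neighbours. Enlarging $S$ if necessary, we may thus assume that it is a union of cells. Write $\Gamma=\Gamma(S)$, and let
\begin{equation*}
T=X^-\setminus\Gamma,\qquad F=S\sqcup T.
\end{equation*}
Then $F$ is a union of cells, and
\begin{equation}
\label{eq:far}
\|q(g)-q(h)\|_\infty\geq m-1\qquad\text{for all $g,h\in F$ on opposite sides.}
\end{equation}
By Lemma~\ref{lem:hidden}(iv), Key Lemma~\ref{klem:normal-form} applies to $D$. We replace $D$ by the resulting conjugate. It satisfies \eqref{eq:normal-form}, and by Lemma~\ref{lem:hidden}(ii) the non-zero entries of $E=D^2-\id$ still belong to hidden pairs.

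Let $Y_k$ be the submatrix of $D^{(me_k)}$ with rows and columns in $F$, and let $Y=Y_1+\dots+Y_m$. We start by showing that $Y$ is nilpotent, in three steps.
\begin{enumerate}[label=(\arabic*)]
\item \emph{We have $Y_k^2=0$ for every $k$.} For $g,h\in F$,
\begin{equation*}
(Y_k^2)_{hg}=\sum_{x\in F}D^{(me_k)}_{hx}\,D^{(me_k)}_{xg}.
\end{equation*}
All $x\in X$ with $D^{(me_k)}_{xg}\neq0$ lie in one cell, namely the cell of grade $q(g)+\one-me_k$ on the side opposite to $g$. If this cell is disjoint from $F$, every term of the sum is zero. Otherwise the cell is contained in $F$, so the sum is an entry of $(D^{(me_k)})^2$, which vanishes by \eqref{eq:normal-form}.

\item \emph{We have $Y_jY_lY_k=0$ whenever $j,l,k$ are distinct.} A non-zero entry of this product would give $g,h\in F$ on opposite sides with
\begin{equation*}
q(h)-q(g)=3\one-m(e_j+e_l+e_k).
\end{equation*}
For $m=3$ this vector is zero. For $m\geq5$ its norm is $\max\{3,m-3\}\leq m-2$. Both cases contradict \eqref{eq:far}.

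\item \emph{We have $Y^r=0$ for large $r$.} Suppose that $Y_{k_r}\cdots Y_{k_1}\neq0$. By (1) we have $k_{i+1}\neq k_i$, and then (2) forces $k_{i+2}=k_i$. So at most two indices occur in the product. Since $m\geq3$, some index $j$ does not occur, and a non-zero entry of the product gives $g,h\in X$ with $q_j(h)=q_j(g)+r$. As $X$ is finite, this bounds $r$.
\end{enumerate}

We now compare ranks. Using subscripts for the row and column sets of submatrices, the $S\times S$ block of the identity $D^2=\id+E$ reads
\begin{equation}
\label{eq:factorisation}
D_{S,\Gamma}\,D_{\Gamma,S}=\id_S+E_{S,S}-D_{S,T}\,D_{T,S}.
\end{equation}
Let $\alpha(g)=q_1(g)+\dots+q_m(g)$, so that
\begin{equation*}
\alpha(h)-\alpha(g)=2m-|\mu_2(g,h)|.
\end{equation*}
The elements of $S$ are wide. By Lemma~\ref{lem:hidden}(iii), every non-zero entry of $E_{S,S}$ therefore strictly decreases $\alpha$.

Next, let $g,h\in F$ with $D_{hg}\neq0$. Then $q(h)\leq q(g)+\one$ and $m-1>1$, so \eqref{eq:far} forces $q_k(g)-q_k(h)\geq m-1$ for some $k$. In other words, $\mu_1(g,h)\geq me_k$. Hence every non-zero term in an entry of $D_{S,T}D_{T,S}$ has total drop at least $2m$, with equality exactly when both of its factors have a drop of the form $me_k$. It follows that no entry of $D_{S,T}D_{T,S}$ increases $\alpha$, and that the entries preserving $\alpha$ form the matrix $(Y^2)_{S,S}$.

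If we order $S$ by $\alpha$, the right-hand side of \eqref{eq:factorisation} is thus block triangular, with block diagonal part $\id_S-(Y^2)_{S,S}$. The nilpotent matrix $Y^2$ preserves the span of $S$, so $(Y^2)_{S,S}$ is nilpotent, and the right-hand side of \eqref{eq:factorisation} is invertible. Its rank is $|S|$, while the left-hand side has rank at most $|\Gamma|$.
\end{proof}

\begin{rem}
If neighbours are allowed at distance $m-1$, then every term on the right of \eqref{eq:factorisation} other than the identity strictly decreases $\alpha$. This is the argument of \cite{Bjerkevik2021}, and it needs no change of basis. The assumption $m\neq4$ is used only in step (2).
\end{rem}

\subsection{The matching}

We recall two results on finite bipartite graphs. By Hall's theorem \cite{Hall1935}, a set $W$ of vertices on one side is covered by some matching if every $S\subseteq W$ has at least $|S|$ neighbours. By the Mendelsohn--Dulmage theorem \cite{Mendelsohn1958}, if sets $W^+$ and $W^-$ on opposite sides are each covered by some matching, then a single matching covers $W^+\cup W^-$.

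\begin{thm}
\label{thm:lattice}
Let $M,N$ be modules over $\Z^n$ in one of the three classes, with $m=3$ or $m\geq5$. If $M$ and $N$ are $1$-interleaved, then there is an $(m-2)$-matching between them.
\end{thm}

\begin{rem}
For free modules every summand has infinite width, so the matching is a bijection. In particular, finitely generated free modules over $\Z^3$ are $1$-interleaved if and only if their generators can be paired so that paired grades differ by at most $1$ in each coordinate.
\end{rem}

\begin{proof}
Join $g\in X^+$ to $h\in X^-$ if $\|q(g)-q(h)\|_\infty\leq m-2$. By Proposition~\ref{prop:hall} and Hall's theorem, this graph has a matching that covers the wide elements of $X^+$. Exchanging the roles of $M$ and $N$ gives one that covers the wide elements of $X^-$. Hence some matching covers all wide elements.

An unmatched summand is not wide, so its width is at most $2(m-2)$. For a matched pair, the choice of $\Lambda$ ensures that $q(g)$ and $q(h)$ take the value $\Lambda$ in the same coordinates. Thus $\|p(g)-p(h)\|_\infty\leq m-2$.
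\end{proof}

\section{Bound on the bottleneck distance}
\label{sec:bound}

In this section we transfer Theorem~\ref{thm:lattice} to real parameters. A $\delta$-interleaving restricts to a $1$-interleaving on any translate of the lattice $\delta\Z^n$. We choose the translate according to the minimal grid of the modules, so that the rounding error stays below $\delta$ by a definite amount. We then deduce the improved bound and classify the cases of equality.

\subsection{Minimal grids and their gaps}

Let $M,N$ be modules over $\R^n$ in one of the three classes, not both zero. For each $i$, let $G_i\subset\R$ be the set of all finite values $a_i(I)$ and $b_i(I)$, for $I$ in $\bc(M)$ or $\bc(N)$. For free modules only the values $a_i(I)$ occur. The product $G=G_1\times\dots\times G_n$ is the smallest grid that contains the grades of a minimal presentation of $M\oplus N$. It is therefore the minimal grid of $M\oplus N$, as shown in \cite[Section 1.2]{HTT2026}.

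\begin{defn}[gap of a grid]
For $\delta>0$, the \emph{gap} $\gamma_\delta(G)$ is the largest number $\gamma$ such that, for each $i$, some open interval of length $\gamma$ is disjoint from $G_i+\delta\Z$. We also write $\kappa=\max_i|G_i|$.
\end{defn}

The image of $G_i$ cuts the circle $\R/\delta\Z$ into at most $\kappa$ arcs, so
\begin{equation}
\label{eq:gap}
\delta/\kappa\leq\gamma_\delta(G)\leq\delta.
\end{equation}

\subsection{The bound and the cases of equality}

\begin{thm}
\label{thm:real}
Let $M,N$ be modules over $\R^n$ in one of the three classes, not both zero, with $m=3$ or $m\geq5$. Let $G$ be the minimal grid of $M\oplus N$. If $M$ and $N$ are $\delta$-interleaved for some $\delta>0$, then there is a $c$-matching between them with
\begin{equation*}
c=(m-1)\delta-\gamma_\delta(G).
\end{equation*}
\end{thm}

\begin{proof}
Write $\gamma=\gamma_\delta(G)$. Choose $o\in\R^n$ such that $(o_i,o_i+\gamma)$ is disjoint from $G_i+\delta\Z$ for each $i$, and define
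\begin{equation*}
\iota:\Z^n\to\R^n,\qquad \iota(z)=o+\delta z.
\end{equation*}
Since $\iota(z+\one)=\iota(z)+\delta\one$, the modules $M\circ\iota$ and $N\circ\iota$ are $1$-interleaved.

Let $\rho_i(x)=\lceil(x-o_i)/\delta\rceil$ and $\rho_i(\infty)=\infty$. An integer $z_i$ satisfies $o_i+\delta z_i\geq x$ if and only if $z_i\geq\rho_i(x)$. So the restriction $I\circ\iota$ of a summand $I$ is obtained by applying $\rho_i$ to $a_i(I)$ and $b_i(I)$. Let $\bar w(I)$ be the width computed from these rounded corners. If $\bar w(I)=0$ the restriction is zero, and otherwise it is a module of the same type as $I$.

By the choice of $o$, every $x\in G_i$ satisfies
\begin{equation*}
\delta\rho_i(x)-(\delta-\gamma)\leq x-o_i\leq\delta\rho_i(x).
\end{equation*}
Consequently,
\begin{equation}
\label{eq:rounding}
|x-y|\leq\delta\,|\rho_i(x)-\rho_i(y)|+\delta-\gamma\qquad\text{for all $x,y\in G_i$.}
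\end{equation}

Theorem~\ref{thm:lattice} provides an $(m-2)$-matching between $M\circ\iota$ and $N\circ\iota$. We regard it as a partial matching between $\bc(M)$ and $\bc(N)$, leaving unmatched the summands that restrict to zero. If $I$ is matched to $J$, then their corner vectors are infinite in the same coordinates, and \eqref{eq:rounding} gives
\begin{equation*}
\|p(I)-p(J)\|_\infty\leq(m-2)\delta+\delta-\gamma=c.
\end{equation*}
If $I$ is unmatched, then $\bar w(I)\leq2(m-2)$. By \eqref{eq:rounding} and $\gamma\leq\delta$,
\begin{equation*}
w(I)\leq2(m-2)\delta+\delta-\gamma\leq2c.\qedhere
\end{equation*}
\end{proof}

\begin{rem}
If $\delta$ and all finite corner coordinates are integers, then $\gamma_\delta(G)\geq1$. In this case we obtain an $((m-1)\delta-1)$-matching, whatever the size of the grid.
\end{rem}

\begin{cor}
\label{cor:bound}
Let $M,N$ be modules over $\R^n$ in one of the three classes, with $m=3$ or $m\geq5$, and suppose that $0<d_I(M,N)<\infty$. Then
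\begin{equation*}
d_B(M,N)\leq\Bigl(m-1-\frac1\kappa\Bigr)\,d_I(M,N).
\end{equation*}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:closure}, the modules are $\delta$-interleaved for $\delta=d_I(M,N)$. The claim follows from Theorem~\ref{thm:real}, the inequality \eqref{eq:gap} and Remark~\ref{rem:matching}.
\end{proof}

\begin{cor}[cases of equality]
\label{cor:equality}
Fix one of the three classes over $\R^n$, with $m\geq2$. It contains modules $M,N$ with
\begin{equation*}
0<d_B(M,N)=(m-1)\,d_I(M,N)<\infty
\end{equation*}
if and only if $m\in\{2,4\}$. That is, the constant $2n-1$ for rectangles and hooks is attained if and only if $n\leq2$, and the constant $n-1$ for free modules is attained if and only if $n\in\{2,4\}$.
\end{cor}

\begin{proof}
Corollary~\ref{cor:bound} excludes $m=3$ and $m\geq5$. For $m=2$ we have $d_B=d_I$ by Theorem~\ref{thm:known}, so two free modules of rank one with different generator grades give equality. These belong to all three classes. The case $m=4$ is Example~\ref{ex:four} below.
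\end{proof}

\section{Two detailed examples: closed walks for \texorpdfstring{$m=3$ and $m=4$}{m=3 and m=4}}
\label{sec:examples}

We finish with two interleavings for which the matrix $Y$ from the proof of Proposition~\ref{prop:hall} is not nilpotent. In the first this is caused by the choice of basis, while in the second it reflects a failure of Hall's condition.

\begin{ex}[a closed walk that the normal form removes]
Consider the elements $v_j$, for $j\in\Z/6$, whose grades in $\Z^3$ are, in order,
\begin{equation*}
(2,0,-2),\quad(0,1,-1),\quad(-2,2,0),\quad(-1,0,1),\quad(0,-2,2),\quad(1,-1,0).
\end{equation*}
The steps from $v_j$ to $v_{j+1}$ have drops $3e_1,3e_1,3e_2,3e_2,3e_3,3e_3$. Add elements $u_j$ of grade $q(v_j)+\one$. For even $j$ we put $v_j\in X^+$ and $u_j\in X^-$, and for odd $j$ we do the opposite. The formulas
\begin{equation*}
Dv_j=v_{j+1}+u_j,\qquad Du_j=v_j-v_{j+2}-u_{j+1}
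\end{equation*}
define a matrix of shift $1$ with $D^2=\id$, and hence a $1$-interleaving between two free modules of rank six.

For $S=\{v_0,v_2,v_4\}$ we find $\Gamma=\{u_0,u_2,u_4\}$ and $T=\{v_1,v_3,v_5\}$. In this basis $Y$ is the cyclic permutation $v_j\mapsto v_{j+1}$. The matrix $D_{S,\Gamma}D_{\Gamma,S}$ sends $v_j$ to $v_j-v_{j+2}$ and is singular, so the distance condition \eqref{eq:far} alone does not suffice for the rank argument.

However, $v_{j+1}$ lies below $u_j$ along a coordinate axis, so we may replace $u_j$ by $u_j'=u_j+v_{j+1}$. In the new basis $Dv_j=u_j'$ and $Du_j'=v_j$. This is the normal form of Key Lemma~\ref{klem:normal-form}, and now $Y=0$.
\end{ex}

\begin{ex}[the exceptional dimension, after Bjerkevik \cite{Bjerkevik2021}]
\label{ex:four}
Let $X^+=\{s_0,s_1,s_2\}$ and $X^-=\{t_0,t_1,t_2\}$, with grades
\begin{align*}
q(s_0)&=(-2,0,0,2), & q(s_1)&=(0,0,0,0), & q(s_2)&=(-2,-2,2,2),\\
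q(t_0)&=(-1,-1,1,1), & q(t_1)&=(-3,1,1,1), & q(t_2)&=(-1,-1,-1,3).
\end{align*}
The formulas
\begin{align*}
Ds_0&=t_0+t_1-t_2, & Ds_1&=t_0+t_1, & Ds_2&=t_2-t_0,\\
Dt_0&=s_1-s_2-s_0, & Dt_1&=s_0+s_2, & Dt_2&=s_1-s_0
\end{align*}
define a matrix of shift $1$ with $D^2=\id$ over any field. The free modules $M$ and $N$ over $\R^4$ with these generators thus satisfy $d_I(M,N)\leq1$. Each of $s_1,s_2$ is at distance $3$ from each of $t_1,t_2$, and every bijection $X^+\to X^-$ uses one of these four pairs. So $d_B(M,N)\geq3$, and Theorem~\ref{thm:known} gives $d_I(M,N)=1$ and $d_B(M,N)=3$.

For $S=\{s_1,s_2\}$, the matrix $Y$ describes the closed walk $s_1\to t_1\to s_2\to t_2\to s_1$, with drops $4e_1,4e_2,4e_3,4e_4$. No coordinate is lowered twice in a row. Three consecutive steps produce a displacement of norm $3$, which equals $m-1$ only in this dimension.

To obtain rectangles or hooks in $\R^2$, use the corner vectors $q+(0,0,20,20)$. By Lemma~\ref{lem:morphisms}, the same matrix defines a $1$-interleaving. All widths are at least $18$, so for $c<3$ no summand is $c$-interleaved with $0$. A $c$-interleaving between two summands then consists of non-zero morphisms, which forces their corner vectors to be within $c$ of each other. We conclude as before that $d_B=3d_I=3$.

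Finally, appending a fifth coordinate equal to $0$ to the grades above gives $1$-interleaved free modules over $\Z^5$ with no $c$-matching for $c<3$. Thus the value $m-2$ in Theorem~\ref{thm:lattice} is best possible for $m=5$. It is also best possible for $m=3$, as the free modules of rank one generated at $0$ and at $\one$ show.
\end{ex}

\end{document}
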